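\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\vphi}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bC}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sobolev inequalities on Hermitian manifolds]{Sobolev inequalities for solutions of the Monge-Amp\`ere equation on compact Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether the uniform Sobolev, heat kernel and Green function estimates of Guo-Phong-Song-Sturm hold for Hermitian solutions of the Monge-Amp\`ere equation whose density is bounded below and bounded in $L^p$. They hold on every compact complex surface for all $p>1$, and in dimension $n$ for $p>n^2+n+1$. For $n\geq3$ and $p<n+1$ even the spectral gap can collapse. This happens on every compact complex manifold, and for background metrics arbitrarily close to a K\"ahler one.
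\end{abstract}

\maketitle

\section{Introduction}

Tosatti and Weinkove \cite{TW10} showed that on a compact Hermitian manifold $(X,\omega)$ every smooth volume form is, up to a constant factor, the volume form of a metric $\omega_\vphi:=\omega+dd^c\vphi$. If the density is only in $L^p$, $p>1$, the potential $\vphi$ is still H\"older continuous, by Ko\l odziej and Nguyen \cite{KN19,KN18}. In this paper we ask how much of the analysis on the Riemannian manifold $(X,\omega_\vphi)$ is controlled by the density.

For K\"ahler $\omega$ the answer is due to Guo, Phong, Song and Sturm \cite{GPSS1,GPSS2}. With no assumption on the curvature, they obtained a uniform Sobolev inequality and bounds for the Green function, the heat kernel, the diameter and the volume of balls. These papers assume a pointwise lower bound for the density, which was later removed in \cite{GPSS3,GT25,Vu24}. The proofs use $d\omega=0$ to integrate by parts. In the Hermitian case this produces the torsion of $\omega$ measured in the \emph{unknown} metric, for which there is no a priori bound. We show that the torsion is harmless on surfaces and is a real obstruction in higher dimensions.

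Throughout, $X$ is connected of dimension $n\geq2$, $1<p<\infty$ and $p^*=p/(p-1)$. We write $\|\cdot\|_p$ for the norm of $L^p(\omega^n)$. For a Hermitian metric $\beta$ and a real function $u$ we put $\cE_\beta(u)=\int_X|du|_\beta^2\,\beta^n$, and $\bar u$ is the mean of $u$ with respect to $\beta^n$.

\begin{defn}
For $K\geq1$ let $\cW(p,K)$ be the set of smooth Hermitian metrics $\beta=\omega_\vphi$ such that
\[
\beta^n=f\omega^n,\qquad f\geq 1/K,\qquad \|f\|_p\leq K .
\]
Let $q\geq1$. We say that $\omega$ has the property $S(p,q)$ if for each $K$ there is a constant $C$ such that
\begin{equation}\label{eq:sob}
\Big(\int_X|u-\bar u|^{2q}\beta^n\Big)^{1/q}\leq C\,\cE_\beta(u)
\qquad\text{for all }\beta\in\cW(p,K),\ u\in C^\infty(X).
\end{equation}
\end{defn}

A K\"ahler metric has this property for all $p>1$ and $q<n/(n-1)$, see \cite{GT25}. Our main result describes what happens in general.

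\begin{thm}\label{thm:main}
Let $X$ be a compact complex manifold of dimension $n$.
\begin{itemize}
\item[(a)] If $n=2$, every Hermitian metric has $S(p,q)$ for all $p>1$ and $q<2$.
\item[(b)] In any dimension, every Hermitian metric has $S(p,q)$ when
\[
\frac1q\geq p^*-\frac1{n(n+1)}.
\]
This allows some $q>1$ as soon as $p>n^2+n+1$.
\item[(c)] If $n\geq3$, there is a Hermitian metric $\omega$ on $X$ for which $S(p,q)$ fails whenever
\[
\frac1q<p^*-\frac1n .
\]
If $X$ is K\"ahler, $\omega$ can be taken arbitrarily $C^\infty$-close to any given K\"ahler metric.
\end{itemize}
\end{thm}

Thus for $n\geq3$ the K\"ahler range of exponents is lost for every finite $p$. Part (b) is an application of the H\"older continuity of $\vphi$. Part (a) comes from an inequality that holds in all dimensions and needs no lower bound on $f$. In it the Lee form $\vartheta$ of $\beta$, defined by $d\beta^{n-1}=\vartheta\wedge\beta^{n-1}$, plays the role of the mean curvature in the Michael-Simon inequality.

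\begin{thm}\label{thm:lee}
Let $1<q<n/(n-1)$ and $A,K\geq1$. There is $C=C(\omega,p,q,A,K)$ such that, for every smooth metric $\beta=\omega_\vphi$ with $\|\beta^n/\omega^n\|_p\leq K$ and every $u\in C^\infty(X)$,
\[
\Big(\int_X|u|^{2q}\beta^n\Big)^{1/q}\leq C\,\cE_\beta(u)+C\int_X\Big(1+\big(|\vartheta|^2_\beta-A\tr_\beta\omega\big)_+\Big)u^2\,\beta^n .
\]
\end{thm}

Let $H_t$, $G$ and $0=\lambda_0<\lambda_1\leq\cdots$ denote the heat kernel, the Green function with mean zero, and the eigenvalues of the Laplace-Beltrami operator of $\beta$. Put $V=\int_X\beta^n$.

\begin{cor}\label{cor:geom}
Let $q>1$ be as in Theorem~\ref{thm:main}(a) or (b), let $m=q/(q-1)$ and $1\leq s<q$. Then, with constants $c,C>0$ independent of $\beta\in\cW(p,K)$,
\[
|H_t-1/V|\leq Ct^{-m},\qquad \lambda_j\geq c\,j^{1/m},\qquad G\geq-C,\qquad \int_X|G(x,\cdot)|^s\beta^n\leq C,
\]
and $\Vol_\beta B_\beta(x,r)\geq c\,r^{2m}$ for $r\leq1$. On surfaces $m$ can be any number greater than $2$.
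\end{cor}

\begin{proof}
The volume $V$ lies between two positive constants. By \eqref{eq:sob} and H\"older's inequality, functions with mean zero satisfy Nash's inequality
\[
\|u\|_{L^2(\beta^n)}^{2+2/m}\leq C\,\cE_\beta(u)\,\|u\|_{L^1(\beta^n)}^{2/m},
\]
and the heat kernel bound follows by Nash's argument \cite[Chapter~4]{SC02}. Integrating it over the diagonal with $t=1/\lambda_j$ gives $j\leq C\lambda_j^m$. Next, $G=\int_0^\infty(H_t-1/V)\,dt$. Since $m>1$, the integral over $t\geq1$ is bounded. For $t\leq1$ we use $H_t\geq0$ and $\|H_t(x,\cdot)\|_{L^s(\beta^n)}\leq Ct^{-m(1-1/s)}$, which is integrable because $s<q$. Finally, \eqref{eq:sob} applied to $(r-d_\beta(x,\cdot))_+$ gives $r^2(\Vol_\beta B_\beta(x,r/2))^{1/q}\leq C\Vol_\beta B_\beta(x,r)$, and iteration yields the volume bound \cite[Chapter~3]{SC02}.
\end{proof}

\begin{cor}
Let $n\geq3$, $p<n+1$, and let $\omega$ be as in Theorem~\ref{thm:main}(c). For some $K$ there is a sequence in $\cW(p,K)$ along which $\lambda_1\to0$ and $\inf G\to-\infty$.
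\end{cor}

\begin{proof}
As $p^*-1/n>1$, the property $S(p,1)$ fails, which is the first assertion. If $G\geq-C$, then $\int_X|G(x,\cdot)|\beta^n\leq2CV$, and so $1/\lambda_1\leq2CV$.
\end{proof}

The next statement shows that, unlike in the K\"ahler case, the lower bound on $f$ is needed in (a) and (b). It cannot be allowed to degenerate even at one point.

\begin{prop}\label{prop:cusp}
On every compact complex manifold of dimension $n\geq2$ there are a Hermitian metric $\omega$, a continuous function $f_0\geq0$ with a single zero $o$, and a family of metrics $\beta=\omega_\vphi$ with $f_0\,\omega^n\leq\beta^n\leq C\omega^n$, for which no uniform bound $\Vol_\beta B_\beta(o,r)\geq c\,r^M$, $0<r\leq 1$, holds.
\end{prop}

\begin{remark}
Theorem~\ref{thm:main} leaves a gap. For $n\geq3$ we do not determine the optimal range of $(p,q)$. In particular, we do not know whether $\lambda_1$ is always bounded below when $n+1\leq p<n^2+n+1$. Also, the metric in (c) is specially chosen, and we do not claim that $S(p,q)$ fails for every non-K\"ahler $\omega$.
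\end{remark}

Several ingredients are borrowed. Comparison with an auxiliary Monge-Amp\`ere equation is the method of \cite{GPT23,GPSS1,GT25}. Exponential weights were used to absorb torsion by Cherrier \cite{Ch87} and in \cite{TW10}. The passage from a H\"older potential to a Morrey bound for the metric is due to Y.~Li \cite{Li21}, who used it to bound the diameter. The model in Section~\ref{sec:ex} is related to the complex Pogorelov examples, see e.g.\ \cite{He12}.

\section{Preliminaries}

We take $dd^c=i\partial\bar\partial$ and normalise the inner product of real $1$-forms by $|du|^2_\beta\,\beta^n=n\,du\wedge d^cu\wedge\beta^{n-1}$. Write $\Delta v=\tr_\beta dd^cv$. Stokes' theorem applied to $w\,d^cv\wedge\beta^{n-1}$ gives
\begin{equation}\label{eq:ibp}
\int_X w\,\Delta v\,\beta^n=-\int_X\langle dw+w\vartheta,dv\rangle_\beta\,\beta^n .
\end{equation}
The uniform estimate of Dinew and Ko\l odziej \cite{DK12} says that a smooth metric with $\omega_\vphi^n=f\omega^n$ and $\|f\|_p\leq K$ satisfies
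\begin{equation}\label{eq:osc}
\osc_X\vphi\leq C(\omega,p,K).
\end{equation}
Potentials are always normalised by $\sup_X\vphi=0$. Our auxiliary functions come from a smooth version of a lemma of Guedj and Lu \cite{GL23}.

\begin{lem}\label{lem:aux}
For $r>1$ there is $C=C(\omega,r)$ with the following property. If $h\geq0$ is smooth and $\|h\|_r\leq1$, there is a smooth $\psi$ with
\[
\omega_\psi>0,\qquad -C\leq\psi\leq0,\qquad \omega_\psi^n\geq C^{-1}(1+h)\,\omega^n .
\]
\end{lem}

\begin{proof}
Solve $\omega_\psi^n=c(1+h)\omega^n$ by \cite{TW10}. At a maximum point of $\psi$ we see that $c\leq1$, so \eqref{eq:osc} bounds $\psi$. It remains to bound $c$ from below. Take a coordinate ball $B$ of a fixed radius $r_0$, centred at a minimum point of $\psi$, on which $dd^c|z|^2\leq\omega\leq Cdd^c|z|^2$. By \cite{CKNS} there is a smooth psh function $v$ on $\bar B$ with $(dd^cv)^n=2\omega_\psi^n$ and $v|_{\partial B}=0$. By \cite{Ko98}, $|v|\leq Cc^{1/n}$. At an interior minimum of $\psi+|z|^2-v$ we would have $\omega_\psi\geq dd^cv$, which is impossible. Comparing the value at the centre with the boundary values gives $-v(0)\geq r_0^2$.
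\end{proof}

Let $\rho_t\vphi$ be Demailly's regularisation \cite{De94}. It is the average of $\vphi\circ\mathrm{exph}_z$ against a smooth radial kernel on the ball of radius $t$ in $T_zX$, where $\mathrm{exph}$ is the holomorphic part of the exponential map of the Chern connection. We recall the following from \cite{KN19} and \cite[Lemma~2.7]{KN18}.

\begin{lem}\label{lem:kis}
Let $\vphi$ be a bounded $\omega$-psh function. There is a constant $A_0$, depending only on $\omega$ and a bound for $|\vphi|$, such that $\rho_t\vphi+A_0t^2$ increases in $t$ for small $t$, and such that for small $\delta$ and $b>0$ the quasi-psh function
\[
\Phi_{\delta,b}=\inf_{0<t\leq\delta}\Big(\rho_t\vphi+A_0t^2+A_0t-b\log\frac t\delta\Big)
\]
satisfies $\omega+dd^c\Phi_{\delta,b}\geq-A_0(b+2\delta)\,\omega$.
\end{lem}

Since the kernel is even, $\int_X(\rho_t\vphi-\vphi)\,\omega^n=O(t^2)\sup|\vphi|$. Together with the monotonicity above, this gives
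\begin{equation}\label{eq:l1}
\|\rho_t\vphi-\vphi\|_1\leq Ct^2 .
\end{equation}

The next result is the H\"older estimate of \cite{KN19,KN18}, with the exponent found in \cite{DDGHKZ} for K\"ahler metrics and by Lu, Phung and T\^o \cite{LPT} for Hermitian ones. We include a proof along the known lines, because we need the constant to be uniform.

\begin{prop}\label{prop:holder}
Let $0<\alpha<2/(np^*+1)$. If $\omega_\vphi\in\cW(p,K)$, then $\|\vphi\|_{C^{0,\alpha}}\leq C(\omega,p,K,\alpha)$.
\end{prop}

\begin{proof}
For small $\delta$ put $\ve=\delta^\alpha$, $\Phi=\Phi_{\delta,\ve}$ and $\Psi=(1-(3A_0+1)\ve)\Phi$. By Lemma~\ref{lem:kis} and \eqref{eq:osc},
\[
\vphi\leq\Phi\leq\rho_\delta\vphi+2A_0\delta,\qquad |\Psi-\Phi|\leq C\ve,\qquad \omega+dd^c\Psi\geq\ve\omega .
\]
By \eqref{eq:l1} the compact set $E=\{\rho_\delta\vphi-\vphi\geq\ve\}$ has volume at most $C\delta^{2-\alpha}$. The bound on $\alpha$ lets us choose $r\in(1,p)$ with $(2-\alpha)(1/r-1/p)>n\alpha$. Then $\|f\|_{L^r(E)}=o(\ve^n)$ uniformly as $\delta\to0$. So for $\delta\leq\delta_0$, Lemma~\ref{lem:aux} gives a uniformly bounded $\psi$ with $\ve^n\omega_\psi^n>f\omega^n$ on $E$.

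At a maximum point of $\Psi+\ve\psi-\vphi$ we have $\omega_\vphi\geq\ve\omega_\psi$, so this point is not in $E$. It follows that $\Phi-\vphi\leq C_1\ve$ on $X$. Since $\rho_t\vphi+A_0t^2\geq\vphi$, the infimum defining $\Phi$ is attained at some $t\geq e^{-C_1}\delta$. By monotonicity we conclude that $|\rho_t\vphi-\vphi|\leq Ct^\alpha$ for all $t\leq t_0:=e^{-C_1}\delta_0$.

Let $H<\infty$ be the $\alpha$-H\"older seminorm of $\vphi$. Differentiating the kernel gives $|d\rho_t\vphi|_\omega\leq CHt^{\alpha-1}$. For two points at distance $d\leq t_0/M$ take $t=Md$. The values of $\vphi$ at these points differ by at most $C(M^\alpha+HM^{\alpha-1})d^\alpha$. As $\alpha<1$, we can fix $M$ with $CM^{\alpha-1}\leq1/2$. For $d>t_0/M$ we use \eqref{eq:osc}. Hence $H\leq C$.
\end{proof}

The last lemma compares the energy of $\beta$ with the geometry of $\omega$. Here $B(x,r)$ is a ball of the metric $\omega$, and $D$ is twice the diameter of $(X,\omega)$.

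\begin{lem}\label{lem:morrey}
Let $\alpha$ be as above, $\beta\in\cW(p,K)$ and $0<r\leq D$. Then, for $u\in C^\infty(X)$,
\[
\Big(\int_{B(x,r)}|du|_\omega\,\omega^n\Big)^2\leq Cr^{2n-2+\alpha}\int_{B(x,r)}|du|^2_\beta\,\beta^n .
\]
\end{lem}

\begin{proof}
Take a cut-off function $\chi\geq 0$ supported in $B(x,2r)$, equal to $1$ on $B(x,r)$, with $\|\chi\|_{C^2}\leq Cr^{-2}$. By Proposition~\ref{prop:holder},
\[
\int_X\chi\,\beta\wedge\omega^{n-1}=\int_X\chi\,\omega^n+\int_X(\vphi-\vphi(x))\,dd^c(\chi\omega^{n-1})\leq Cr^{2n-2+\alpha}.
\]
Now use $|du|_\omega^2\leq(\tr_\omega\beta)\,|du|^2_\beta$, the Cauchy-Schwarz inequality and $\omega^n\leq K\beta^n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lee} and of Theorem~\ref{thm:main}(a),(b)}

\emph{The inequality with the Lee form.} Put $m=q/(q-1)$, so that $m>n$. By duality it is enough to estimate $\int_Xu^2g\,\beta^n$ for smooth $g\geq0$ with $\int_Xg^m\beta^n\leq1$. Write $\beta^n=f\omega^n$ and $g^nf=(g^mf)^{n/m}f^{1-n/m}$. H\"older's inequality gives
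\[
\|g^nf\|_r\leq K,\qquad\text{where}\quad \frac1r=\frac nm+\frac1p\Big(1-\frac nm\Big)<1 .
\]
Let $\psi$ be given by Lemma~\ref{lem:aux} for $h=g^nf/K$. By the inequality of arithmetic and geometric means, $\tr_\beta\omega_\psi\geq c\,g$ with a uniform $c>0$. The function $v=\psi/2-\vphi$ is uniformly bounded, and $dd^cv=\frac12\omega_\psi+\frac12\omega-\beta$. Hence
\begin{equation}\label{eq:lap}
\Delta v\geq\frac c2\,g+\frac12\tr_\beta\omega-n .
\end{equation}
Apply \eqref{eq:ibp} with $w=u^2e^{Av}$. With norms taken in $\beta$, we get
\begin{align*}
\int_Xu^2e^{Av}\big(\Delta v+A|dv|^2\big)\beta^n
&=-\int_Xe^{Av}\langle2u\,du+u^2\vartheta,dv\rangle\,\beta^n\\
&\leq\int_Xe^{Av}\Big(\frac2A|du|^2+\frac{u^2|\vartheta|^2}{2A}+Au^2|dv|^2\Big)\beta^n .
\end{align*}
The terms with $|dv|^2$ cancel, and \eqref{eq:lap} yields
\[
\frac c2\int_Xe^{Av}u^2g\,\beta^n\leq\int_Xe^{Av}\Big(\frac2A|du|^2+nu^2+\frac{u^2}{2A}\big(|\vartheta|^2-A\tr_\beta\omega\big)_+\Big)\beta^n .
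\]
Since $v$ is bounded, Theorem~\ref{thm:lee} follows.

\medskip
\emph{Surfaces.} Let $n=2$ and $\beta\in\cW(p,K)$. It suffices to treat $1<q<2$. At a given point choose coordinates in which $\omega$ is the identity and $\beta$ is diagonal with entries $\mu_1,\mu_2$. Write $\vartheta^{1,0}=a_1dz_1+a_2dz_2$. From $\vartheta\wedge\beta=d\beta=d\omega$ we get $|a_1|\mu_2+|a_2|\mu_1\leq C$. Therefore
\[
|\vartheta|_\beta^2=\frac{|a_1|^2}{\mu_1}+\frac{|a_2|^2}{\mu_2}\leq\frac C{\mu_1\mu_2}\Big(\frac1{\mu_1}+\frac1{\mu_2}\Big)\leq CK\tr_\beta\omega .
\]
So Theorem~\ref{thm:lee}, with $A$ large, gives
\begin{equation}\label{eq:weak}
\|u\|^2_{L^{2q}(\beta^2)}\leq C_2\Big(\cE_\beta(u)+\int_Xu^2\beta^2\Big).
\end{equation}

It remains to remove the last term. Let $u\not\equiv0$ satisfy $\int_Xu\,\omega^2=0$. The Poincar\'e inequality of $\omega$ and Lemma~\ref{lem:morrey} with $r=D$ give $\|u\|_1^2\leq C\cE_\beta(u)$. Thus the set $F=\{u^2>M^2\cE_\beta(u)\}$ has $\omega$-volume at most $C/M$, and $\int_F\beta^2\leq K(C/M)^{1/p^*}$. We also have
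\[
\int_Xu^2\beta^2\leq M^2V\cE_\beta(u)+\Big(\int_F\beta^2\Big)^{1-1/q}\|u\|^2_{L^{2q}(\beta^2)} .
\]
For a large uniform $M$, the last term is absorbed by the left side of \eqref{eq:weak}. Hence $\|u\|^2_{L^{2q}(\beta^2)}\leq C\cE_\beta(u)$. This proves (a), because in any dimension
\begin{equation}\label{eq:mean}
\|u-\bar u\|_{L^{2q}(\beta^n)}\leq2\|u-a\|_{L^{2q}(\beta^n)}\quad\text{for every constant }a .
\end{equation}

\medskip
\emph{Large $p$.} Put $s=qp^*$. By the hypothesis of (b),
\[
1-\frac1s\leq\frac1{n(n+1)p^*}<\frac1{n(np^*+1)} .
\]
So we can choose $\alpha<2/(np^*+1)$ with $\tau:=\alpha-2n(1-1/s)>0$. Let $u_r(x)$ be the mean of $u$ over $B(x,r)$ with respect to $\omega^n$. The $L^1$ Poincar\'e inequality on balls of $(X,\omega)$ and Lemma~\ref{lem:morrey} give
\[
|u_r(x)-u_{r/2}(x)|^2\leq C\Big(r^{1-2n}\int_{B(x,r)}|du|_\omega\,\omega^n\Big)^2\leq Cr^{\alpha-2n}\int_{B(x,r)}|du|_\beta^2\,\beta^n .
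\]
The right side is at most $Cr^{\alpha-2n}\cE_\beta(u)$. By Fubini's theorem, its integral in $x$ against $\omega^n$ is at most $Cr^\alpha\cE_\beta(u)$. Interpolating between these two bounds, we obtain
\[
\|u_r-u_{r/2}\|_{2s}^2\leq Cr^{\tau}\cE_\beta(u).
\]
The function $u_D$ is constant, and $u_r\to u$ as $r\to0$. Summing over $r=2^{-j}D$, $j\geq0$, gives $\|u-u_D\|^2_{2s}\leq C\cE_\beta(u)$. Finally,
\[
\|u-u_D\|^2_{L^{2q}(\beta^n)}\leq\|f\|_p^{1/q}\,\|u-u_D\|_{2s}^2
\]
by H\"older's inequality, and (b) follows from \eqref{eq:mean}. \qed

\section{Proof of Theorem~\ref{thm:main}(c) and of Proposition~\ref{prop:cusp}}\label{sec:ex}

We first construct a homogeneous singular metric whose density tends to infinity at a point. Close to that point we enclose a small region by a wall on which $n-2$ eigenvalues are lowered until the density is of order one. A function which changes only across the wall then has very little energy. A non-closed term of rank one keeps the metric positive during this modification.

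\medskip
\emph{The background metric.} Let $\omega_0$ be a Hermitian metric which is closed near a point $o$. Such a metric always exists, and it may be any K\"ahler metric if $X$ has one. On a neighbourhood of a small closed coordinate ball $\bar B$ centred at $o$, write $\omega_0=dd^ch_0$ with $h_0(0)=0$ and $h_0\geq c|z|^2$. Fix $a>0$ with $h_0>4a$ on $\partial B$.

For a function $P$ on $\bar B$ with $0\leq P\leq a$, set
\begin{equation}\label{eq:glue}
\vphi[P]=\widetilde{\max}(P,h_0-2a)-(h_0-2a).
\end{equation}
Here $\widetilde{\max}$ is a regularised maximum, equal to the maximum when the arguments differ by at least $a$. The function $\vphi[P]$ vanishes near $\partial B$, and we extend it by zero. The form $\omega_0+dd^c\vphi[P]$ equals $dd^cP$ on $U=\{h_0<a\}$. It is positive at all points of $B$ where $P$ is $C^2$ and strictly psh.

Now let $n\geq3$. Write $z=(z',z_n)$, $x=|z'|^2$ and $y=|z_n|^2$. Take a cut-off function $\chi\geq0$ supported in the chart and equal to $1$ on $B$. For any $\ve>0$ define
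\[
\gamma=\ve\,dx\wedge d^cx\geq0,\qquad \omega=\omega_0+\chi\gamma .
\]
We show that this $\omega$ satisfies (c). Given $p,q$ with $1/q<p^*-1/n$, choose a real number $N$ such that
\begin{equation}\label{eq:N}
n+1<N<n+1+\frac{2n}{p-1},\qquad n+N-3>\frac{2n}q .
\end{equation}
This is possible, since $n+N-3$ tends to $2n(p^*-1/n)$ as $N$ tends to its upper bound.

\medskip
\emph{A homogeneous model.} Let $P=P(x,y)$. At a point with $z'\neq0$ we may assume, after a unitary change of $z'$, that $z'=(z_1,0,\dots,0)$. There the matrix of $\gamma+dd^cP$ is block diagonal. In the variables $z_2,\dots,z_{n-1}$ it is $P_x$ times the identity, and in the variables $z_1,z_n$ it is
\begin{equation}\label{eq:matrix}
M[P]=\begin{pmatrix}\ve x+P_x+xP_{xx}&\bar z_1z_nP_{xy}\\ z_1\bar z_nP_{xy}&P_y+yP_{yy}\end{pmatrix}.
\end{equation}
For a parameter $0<\eta\leq1$ put
\[
\ell=\big(y+(\eta x)^N\big)^{1/N},\qquad P^0=b\,(\ell^2+\eta x\ell),
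\]
where $b>0$ is so small that $P^0\leq a$ on $\bar B$ for all such $\eta$.

The function $P^0$ is $C^2$ and strictly psh on $\bC^n\setminus\{0\}$. Indeed, both summands are psh, because $\log\ell$ and $\log x$ are. Where $x>0$, the first summand is strictly psh: its $x$-derivative is positive, and on the $(z_1,z_n)$-plane it equals $|w|^{4/N}$ in the local coordinates $w=((\sqrt\eta\,z_1)^N,z_n)$. Where $x=0$, the complex Hessian of $P^0$ is diagonal with positive entries $b\eta y^{1/N}$ and $b(2/N)^2y^{2/N-1}$.

Consider the dilations $T_t(z',z_n)=(t^{1/2}z',t^{N/2}z_n)$, and let $dV$ be Lebesgue measure. Then
\begin{equation}\label{eq:scale}
\ell\circ T_t=t\ell,\quad P^0\circ T_t=t^2P^0,\quad T_t^*\gamma=t^2\gamma,\quad T_t^*dV=t^{n-1+N}dV .
\end{equation}
Therefore $(\gamma+dd^cP^0)^n$ is comparable to $\ell^{\,n+1-N}dV$. The function $\ell^{\,n+1-N}$ is bounded below on $B$ by a positive constant, as $N>n+1$. It belongs to $L^p(B)$, because $\{\ell<r\}$ has measure $c\,r^{n-1+N}$ and \eqref{eq:N} gives $p(N-n-1)<n-1+N$.

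\medskip
\emph{The wall.} In the $(x,y)$-plane let $D_r$ be the closed disc of radius $r$ centred at $(5,5)$, and let $Q=[1,10]\times[1,9]$. We use the same letters for the preimages of these sets in $\bC^n$. Fix a smooth function $0\leq\zeta(x,y)\leq1$ which is supported in $D_4\setminus D_1$ and equals $1$ on $D_3\setminus D_2$. Fix also a smooth nondecreasing function $\kappa(x)$, equal to $0$ for $x\leq9$ and to $1$ for $x\geq10$. For $0<\sigma\leq\min_QP^0_x$ define
\[
g_\sigma=\zeta\,(P^0_x-\sigma)\geq0,\qquad R_\sigma(x,y)=\int_0^xg_\sigma(s,y)\,ds-\kappa(x)\int_0^\infty g_\sigma(s,y)\,ds .
\]
The function $R_\sigma$ is smooth and supported in $Q$. On $Q$ we have
\[
(P^0-R_\sigma)_x=(1-\zeta)P^0_x+\zeta\sigma+\kappa'(x)\int_0^\infty g_\sigma(s,y)\,ds\ \geq\ \sigma .
\]
This derivative equals $\sigma$ on $D_3\setminus D_2$ and equals $P^0_x$ on $D_1$.

As $\eta\to0$, we have $P^0\to b\,y^{2/N}$ in $C^3(Q)$. So $P^0_x\to0$ and $R_\sigma\to0$ in $C^2(Q)$, uniformly in the admissible $\sigma$. By \eqref{eq:matrix},
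\[
M[P^0-R_\sigma]\longrightarrow\operatorname{diag}\big(\ve x,\ b(2/N)^2y^{2/N-1}\big)\quad\text{uniformly on }Q .
\]
The limit is positive definite, and this is the one place where $\gamma$ is needed. We now fix $\eta$ so small that the eigenvalues of $M[P^0-R_\sigma]$ on $Q$ lie between two positive constants. From here on, constants do not depend on $\sigma$, nor on the parameter $t$ below.

To remove the singularity, choose a strictly psh $C^2$ function $\hat P$ on $\bC^n$ which equals $P^0$ for $|z|\geq1$. On the unit ball one can take a regularised maximum of $P^0$ and a small multiple of $1+|z|^2$. The unit ball is disjoint from $Q$, so
\[
\gamma_\sigma:=\gamma+dd^c(\hat P-R_\sigma)
\]
is a continuous positive form on $\bC^n$. It equals $\gamma+dd^cP^0$ outside a fixed compact set $\Omega=\{\ell\leq L\}$ containing $Q$ and the unit ball. By the block structure,
\begin{equation}\label{eq:dens}
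\begin{gathered}
c\,\sigma^{n-2}dV\leq\gamma_\sigma^n\leq C\,dV\ \text{ on }\Omega,\\
\gamma_\sigma^n\geq c\,dV\ \text{ on }D_1,\qquad\gamma_\sigma^n\leq C\sigma^{n-2}dV\ \text{ on }D_3\setminus D_2 .
\end{gathered}
\end{equation}
Fix a smooth function $0\leq u(x,y)\leq1$, equal to $1$ on $D_2$ and to $0$ outside $D_3$. In the coordinates of \eqref{eq:matrix}, the form $\partial u$ is a combination of $dz_1$ and $dz_n$. Hence $|du|_{\gamma_\sigma}\leq C$, and
\begin{equation}\label{eq:energy}
\int_{\bC^n}|du|^2_{\gamma_\sigma}\gamma_\sigma^n\leq C\sigma^{n-2}.
\end{equation}

\medskip
\emph{End of the proof of (c).} For small $t>0$ define $\sigma$ by $\sigma^{n-2}=t^{N-n-1}$. This is an admissible value, since $n\geq3$ and $N>n+1$. Set
\[
\vphi_t=\vphi[P^0]+t^2\,(\hat P-P^0-R_\sigma)\circ T_t^{-1},\qquad\beta_t=\omega+dd^c\vphi_t .
\]
The second summand of $\vphi_t$ is supported in $T_t(\Omega)$, which lies in $U$ for small $t$. By \eqref{eq:scale}, the function $\vphi_t$ is $C^2$ on $X$, the form $\beta_t$ is positive, and $T_t^*\beta_t=t^2\gamma_\sigma$ on $\Omega$.

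Write $\beta_t^n=f_t\,\omega^n$. On $T_t(\Omega)$, \eqref{eq:scale} and \eqref{eq:dens} give
\[
c=c\,t^{n+1-N}\sigma^{n-2}\leq f_t\leq Ct^{n+1-N}\leq C'\ell^{\,n+1-N}.
\]
Elsewhere $f_t$ is the density of $\omega+dd^c\vphi[P^0]$. This density is positive and continuous on $X\setminus\{o\}$, and comparable to $\ell^{\,n+1-N}$ near $o$. Thus $f_t\geq c$ and $\|f_t\|_p\leq C$ for all small $t$.

Let $u_t=u\circ T_t^{-1}$, extended by zero. Its support has $\beta_t$-volume $O(t^{2n})$, so its mean tends to $0$. The set $\{u_t=1\}$ has $\beta_t$-volume at least $c\,t^{2n}$. Together with \eqref{eq:energy}, this gives
\[
\Big(\int_X|u_t-\bar u_t|^{2q}\beta_t^n\Big)^{1/q}\geq c\,t^{2n/q},\qquad
\cE_{\beta_t}(u_t)\leq Ct^{2n-2}\sigma^{n-2}=Ct^{n+N-3}.
\]
By \eqref{eq:N}, the ratio of the first quantity to the second tends to infinity as $t\to0$.

Finally, approximate each $\vphi_t$ in $C^2$ by a smooth function whose metric lies between $\beta_t/2$ and $2\beta_t$. This changes only the constants above. The resulting metrics belong to a single class $\cW(p,K)$, and no constant $C$ makes \eqref{eq:sob} true for all of them. Since $\ve$ is arbitrary, $\omega$ can be taken as close to $\omega_0$ as we wish. \qed

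\medskip
\emph{Proof of Proposition~\ref{prop:cusp}.} Let $n\geq2$. Define $\gamma$ and $\omega$ as before, but now with $x=|z|^2$. For $0\leq\sigma\leq1$ put
\[
P_\sigma(x)=b\int_0^x\big(e^{-1/s}+\sigma\big)\,ds,\qquad\beta_\sigma=\omega+dd^c\vphi[P_\sigma],
\]
with $b>0$ so small that $P_1\leq a$ on $\bar B$. The eigenvalues of $dd^cP_\sigma$ are $P_\sigma'$, with multiplicity $n-1$, and $P_\sigma'+xP_\sigma''\geq P'_\sigma$. So the smooth forms $\beta_\sigma$ depend continuously on $\sigma\in[0,1]$ and are positive, except at $o$ when $\sigma=0$. Their densities are uniformly bounded, and $f_0=\min_\sigma\beta_\sigma^n/\omega^n$ is continuous and vanishes only at $o$.

On $U$ we have $\beta_\sigma\geq\ve\,dx\wedge d^cx$. Hence $B_{\beta_\sigma}(o,r)\subset\{x\leq Cr\}$ for small $r$ and all $\sigma>0$. As $P'_\sigma$ remains an eigenvalue of $\beta_\sigma$ on $U$ with multiplicity at least $n-1$,
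\[
\Vol_{\beta_\sigma}B_{\beta_\sigma}(o,r)\leq C\big(e^{-1/(Cr)}+\sigma\big)^{n-1}.
\]
Letting $\sigma\to0$ and then $r\to0$ rules out any uniform polynomial lower bound. \qed

\begin{thebibliography}{99}

\bibitem{CKNS} L. Caffarelli, J. J. Kohn, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations II}, Comm. Pure Appl. Math. 38 (1985).

\bibitem{Ch87} P. Cherrier, \emph{\'Equations de Monge-Amp\`ere sur les vari\'et\'es hermitiennes compactes}, Bull. Sci. Math. 111 (1987).

\bibitem{De94} J.-P. Demailly, \emph{Regularization of closed positive currents of type $(1,1)$ by the flow of a Chern connection}, Aspects Math. E26, Vieweg, 1994.

\bibitem{DDGHKZ} J.-P. Demailly, S. Dinew, V. Guedj, H. H. Pham, S. Ko\l odziej and A. Zeriahi, \emph{H\"older continuous solutions to Monge-Amp\`ere equations}, J. Eur. Math. Soc. 16 (2014).

\bibitem{DK12} S. Dinew and S. Ko\l odziej, \emph{Pluripotential estimates on compact Hermitian manifolds}, Adv. Lect. Math. 21 (2012); arXiv:0910.3937.

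\bibitem{GL23} V. Guedj and C. H. Lu, \emph{Quasi-plurisubharmonic envelopes 3: Solving Monge-Amp\`ere equations on hermitian manifolds}, J. Reine Angew. Math. 800 (2023).

\bibitem{GT25} V. Guedj and T. D. T\^o, \emph{K\"ahler families of Green's functions}, J. \'Ec. polytech. Math. 12 (2025).

\bibitem{GPSS1} B. Guo, D. H. Phong, J. Song and J. Sturm, \emph{Diameter estimates in K\"ahler geometry}, Comm. Pure Appl. Math. 77 (2024).

\bibitem{GPSS2} B. Guo, D. H. Phong, J. Song and J. Sturm, \emph{Sobolev inequalities on K\"ahler spaces}, preprint, 2023.

\bibitem{GPSS3} B. Guo, D. H. Phong, J. Song and J. Sturm, \emph{Diameter estimates in K\"ahler geometry II: removing the small degeneracy assumption}, Math. Z. 308 (2024).

\bibitem{GPT23} B. Guo, D. H. Phong and F. Tong, \emph{On $L^\infty$ estimates for complex Monge-Amp\`ere equations}, Ann. of Math. 198 (2023).

\bibitem{He12} W. He, \emph{On the regularity of the complex Monge-Amp\`ere equations}, Proc. Amer. Math. Soc. 140 (2012).

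\bibitem{Ko98} S. Ko\l odziej, \emph{The complex Monge-Amp\`ere equation}, Acta Math. 180 (1998).

\bibitem{KN19} S. Ko\l odziej and N. C. Nguyen, \emph{Stability and regularity of solutions of the Monge-Amp\`ere equation on Hermitian manifolds}, Adv. Math. 346 (2019); arXiv:1501.05749.

\bibitem{KN18} S. Ko\l odziej and N. C. Nguyen, \emph{H\"older continuous solutions of the Monge-Amp\`ere equation on compact Hermitian manifolds}, Ann. Inst. Fourier 68 (2018); arXiv:1708.06516.

\bibitem{Li21} Y. Li, \emph{On collapsing Calabi-Yau fibrations}, J. Differential Geom. 117 (2021).

\bibitem{LPT} C. H. Lu, T.-T. Phung and T. D. T\^o, \emph{Stability and H\"older regularity of solutions to complex Monge-Amp\`ere equations on compact Hermitian manifolds}, Ann. Inst. Fourier 71 (2021); arXiv:2003.08417.

\bibitem{SC02} L. Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, Cambridge Univ. Press, 2002.

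\bibitem{TW10} V. Tosatti and B. Weinkove, \emph{The complex Monge-Amp\`ere equation on compact Hermitian manifolds}, J. Amer. Math. Soc. 23 (2010).

\bibitem{Vu24} D.-V. Vu, \emph{Uniform diameter and non-collapsing estimates for K\"ahler metrics}, preprint, 2024.

\end{thebibliography}

\end{document}
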